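\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Alg}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of the Exact Price of Near-Perfect Consistency\\ in Online Metric Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ali showed that the optimal robustness of a deterministic $(1+\eps)$-consistent algorithm for online
metric matching with $k$ servers is asymptotic to $2^k/\eps^{k-1}$ as $\eps\downarrow0$, both on the
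real line and in general metrics. We give a short proof that also identifies the value exactly: for
all $k\ge2$ and $0<\eps\le1$,
\[
R_k^{\R}(1+\eps)=R_k(1+\eps)=1+\frac4\eps+\frac8{\eps^2}+\dots+\frac{2^k}{\eps^{k-1}}.
\]
The case $k=3$ is a conjecture of Ali. Our algorithm makes the move of the work function algorithm
when it can afford to, and otherwise moves towards the prediction. Its analysis consists of one
exchange argument and one linear recurrence. If no predicted label repeats, its cost is within a
factor $1+\eps$ of the cost of the predicted matching.
\end{abstract}

\section{Introduction}

An instance of online metric matching has $k$ servers, placed in a metric space before the input
starts, and $k$ requests, revealed in sequence. The algorithm gives each request an unused server
before seeing the next one, and pays the distance between the two. Its total is measured against the
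cost $\OPT$ of a cheapest perfect matching. Without further information, the optimal deterministic
ratio is $2k-1$~\cite{KP93,KMV94}.

Antoniadis, Coester, Eli\'a\v{s}, Polak and Simon~\cite{ACEPS23} let each request $r_t$ come with a
suggested server $p_t$. The \emph{consistency} of an algorithm is its ratio when the suggestions form
an optimal matching, and its \emph{robustness} is its ratio when they are arbitrary. Write $R_k(c)$
for the best robustness of a deterministic $c$-consistent algorithm in general metrics, and
$R_k^{\R}(c)$ for the same quantity on the real line. Put
\[
L_k(\eps)=1+2\sum_{j=1}^{k-1}\Bigl(\frac2\eps\Bigr)^{j}.
\]
The main deterministic result of Ali~\cite[Theorems~2 and~4]{Ali26} is that, for $0<\eps\le1$,
\begin{equation}\label{eq:ali}
L_k(\eps)\le R_k^{\R}(1+\eps)\le R_k(1+\eps)\le1+2\Bigl(\frac2\eps+3\Bigr)^{k-1},
\end{equation}
so both values are asymptotic to $2^k/\eps^{k-1}$ for fixed $k$. The lower bound holds for all
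$\eps>0$. The algorithm behind the upper bound is also $(1+\eps)$-competitive against the predicted
matching whenever the predicted labels are distinct.

We prove all of these guarantees from first principles, using a different algorithm. The shorter
argument is also sharper, and closes the gap in~\eqref{eq:ali}.

\subsection{Results}

\paragraph{Lower bound for general $k$.}
We include a brief proof of Ali's bound.

\begin{theorem}[lower bound; Section~\ref{sec:lower}]\label{thm:lower}
For all $k\ge2$ and $\eps>0$, we have $R_k^{\R}(1+\eps)\ge L_k(\eps)$.
\end{theorem}

\paragraph{General metrics.}
One algorithm meets this bound in every metric space.

\begin{theorem}[upper bound; Theorems~\ref{thm:consistency} and~\ref{thm:robustness}]\label{thm:upper}
For every $\eps>0$ there is a deterministic online algorithm $\Alg_\eps$ with the following
properties, for every $k$ and every metric space.
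\begin{enumerate}
\item[(a)] If no predicted label repeats, then $\cost(\Alg_\eps)\le(1+\eps)\sum_{t=1}^k d(r_t,p_t)$.
In particular, $\Alg_\eps$ is $(1+\eps)$-consistent.
\item[(b)] If $\eps\le1$, then $\cost(\Alg_\eps)\le L_k(\eps)\,\OPT$ on all inputs.
\end{enumerate}
\end{theorem}

\paragraph{The exact trade-off.}
Since $R_k^{\R}\le R_k$, the two theorems give the following.

\begin{corollary}[exact value]\label{cor:exact}
For all $k\ge2$ and $0<\eps\le1$,
\[
R_k^{\R}(1+\eps)=R_k(1+\eps)=L_k(\eps).
\]
Hence, for each fixed $k\ge2$, both $\eps^{k-1}R_k^{\R}(1+\eps)$ and $\eps^{k-1}R_k(1+\eps)$ tend to
$2^k$ as $\eps\downarrow0$.
\end{corollary}

The binomial theorem gives $L_k(\eps)\le1+2(2/\eps+1)^{k-1}$, so Corollary~\ref{cor:exact}
implies~\eqref{eq:ali}. Summing the geometric series gives
$2^k/\eps^{k-1}\le L_k(\eps)\le1+2\cdot2^k/\eps^{k-1}$ for $\eps\le1$. This extends the uniform
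estimate of~\cite[Corollary~5]{Ali26} from $\eps\le1/(k-1)$ to $\eps\le1$. The exact value was
established in~\cite{Ali26} for $k=2$, and for $k=3$ on the line when $\eps\le\sqrt{13}-3$. The case
$k=3$, $\eps\le1$ was conjectured there, and larger $k$ was posed as an open problem.

\subsection{Techniques}

\paragraph{The lower bound.}
On the line, the cost of a matching is a constant plus twice its total leftward movement. We place
the servers at the origin and at partial sums of a geometric series. The only edge of the algorithm
that we need to examine is the one that ends at the origin.

\paragraph{The upper bound.}
We measure a partial solution in two ways. To the cost paid so far, we add the matching distance from
the used servers either to the \emph{predicted servers} or to the \emph{requests}. Call the results
$F$ and $G$. They differ by at most the cost $H$ of the predictions so far.

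A single exchange argument provides a move that raises $F$ by no more than $H$ rises, and a move that
raises $G$ by at most $2\OPT$. We make the second move if it leaves $G\le\eps H$, and the first
otherwise. Either way the invariant $F\le(1+\eps)H$ survives, which is consistency. When the second
move is refused, $H$ is at most $1/\eps$ times the refused value of $G$. This gives robustness.

\subsection{Related work}

Antoniadis et al.~\cite{ACEPS23} combine a prediction-following algorithm with a competitive one and
obtain consistency $9$ deterministically. Shin and Vajanopath~\cite{SV26} consider algorithms that
may consult only a few predictions. The move that minimises $G$ is that of the work function
algorithm for matching, proposed by Kalyanasundaram and Pruhs~\cite{KP98} and studied by Koutsoupias
and Nanavati~\cite{KN03}. Lemma~\ref{lem:shortcut} is the matching form of the standard argument that
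makes a server algorithm lazy~\cite{MMS90}. For the $k$-server problem, Chen, Liang, Wang and
Xin~\cite{CLWX26} also switch between work function moves and moves towards a prediction, subject to
a limit on a similar excess. Their switching rule is different, and optimal robustness in that
problem stays bounded as $\eps\downarrow0$.

\paragraph{Comparison with prior work.}
The closest work is~\cite{Ali26}, whose proof of~\eqref{eq:ali} is the only earlier one we know. Our
lower-bound inputs are Ali's in a different parametrisation. The identity in Lemma~\ref{lem:line}
appears in Appendix~A of that paper, where it is used for randomised algorithms. The idea of keeping
$F-H$ within the budget $\eps H$ is also Ali's, as is the separate treatment of the forced last step.

The difference lies in how the budget is spent. Ali's algorithm charges each deviation separately and
takes the cheapest server it can pay for. Its analysis needs a four-case potential argument, an
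alternating-path bound, a pair of coupled polynomial recurrences, and a further induction to put them
in closed form. Testing the single number $G$ replaces these steps by Lemma~\ref{lem:step} and
recurrence~\eqref{eq:recurrence}. We make no claim about Ali's particular algorithm, and we do not
revisit the randomised results of~\cite{Ali26}.

\subsection{Organisation}

Section~\ref{sec:prelim} contains the definitions and two elementary lemmas.
Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, and Theorem~\ref{thm:upper} in
Section~\ref{sec:algorithm}. Section~\ref{sec:discussion} discusses $\eps>1$. No proof of
Theorem~\ref{thm:lower} or~\ref{thm:upper} relies on a cited result.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Model.}
Let $S$ be a set of $k$ labelled servers in a metric space $(X,d)$; several may share a location. At
step $t=1,\dots,k$ the algorithm sees a request $r_t\in X$ and a prediction $p_t\in S$. It then
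selects a \emph{free} server $w_t$, that is, one not selected earlier, and pays $d(r_t,w_t)$. The
predictions are \emph{perfect} if $r_t\mapsto p_t$ is a minimum-cost perfect matching. An algorithm
is \emph{$c$-consistent} if $\cost\le c\,\OPT$ whenever the predictions are perfect, and
\emph{$\rho$-robust} if $\cost\le\rho\,\OPT$ always. The value $R_k(c)$ is the infimum of the $\rho$
for which some deterministic algorithm has both properties for every metric space and every placement
of $k$ servers. The value $R_k^{\R}(c)$ is defined in the same way with $X=\R$.

\paragraph{Matching distance.}
For finite multisets $A,B$ of equal size, let $D(A,B)$ be the least value of
$\sum_{a\in A}d(a,\pi(a))$ over bijections $\pi\colon A\to B$. Write $A+a$ for $A$ with one more
element $a$. The function $D$ is symmetric. Composing two bijections, and extending a bijection by
one pair, give respectively
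\begin{equation}\label{eq:D}
D(A,C)\le D(A,B)+D(B,C),
\qquad
D(A+a,B+b)\le D(A,B)+d(a,b).
\end{equation}

\begin{lemma}[shortcut]\label{lem:shortcut}
Let $U,B\subseteq S$ with $|B|=|U|+1$, and let $r$ be a request. Some server $w\notin U$ satisfies
\[
d(r,w)+D(U+w,B)\le D(U+r,B).
\]
\end{lemma}

\begin{proof}
Among the cheapest bijections $\pi\colon U+r\to B$, take one that maps as many servers of $U$ to
themselves as possible. Put $w=\pi(r)$. If $w\in U$, replace the pairs $r\mapsto w$ and
$w\mapsto\pi(w)$ by $r\mapsto\pi(w)$ and $w\mapsto w$. The cost does not rise, by the triangle
inequality, and one more server is mapped to itself. This is a contradiction, so $w\notin U$.
Replacing the pair $r\mapsto w$ of $\pi$ by $w\mapsto w$ now gives a bijection $U+w\to B$ of cost
$D(U+r,B)-d(r,w)$.
\end{proof}

\begin{lemma}[cost on the line]\label{lem:line}
For an input on $\R$, let $\Delta$ be the sum of the server locations minus the sum of the request
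locations. Every perfect matching $M$ costs $\Delta+2\sum_{(r,s)\in M}\max\{0,r-s\}$.
\end{lemma}

\begin{proof}
Add the identities $|s-r|=(s-r)+2\max\{0,r-s\}$ over the pairs of $M$.
\end{proof}

\section{Lower bound for a general number of servers}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a deterministic $(1+\eps)$-consistent algorithm and a number $0<\lambda<2/\eps$. Put
$a_j=1+\lambda+\dots+\lambda^j$ for $j\ge0$, and place the servers at $0,a_1,\dots,a_{k-1}$. The
\emph{main input} has requests $a_0,a_1,\dots,a_{k-1}$ with predictions $a_1,\dots,a_{k-1},0$, in
this order. Let $t$ be the step at which the algorithm uses the server at $0$ on this input.

Suppose that $t<k$. Keep the first $t$ steps, and continue instead with requests at
$0,a_{t+1},\dots,a_{k-1}$, each predicted to the server at its own location. The predictions now form
a perfect matching in which no request moves left. By Lemma~\ref{lem:line} they are perfect, and
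$\OPT=\Delta=a_t-a_0=\lambda a_{t-1}$. The algorithm still sends $a_{t-1}$ to $0$, so the same lemma
gives
\[
\cost\ge\Delta+2a_{t-1}=(1+2/\lambda)\OPT>(1+\eps)\OPT.
\]
This contradicts consistency.

Hence $t=k$, and on the main input the algorithm sends $a_{k-1}$ to $0$. There $\Delta=-1$, so it
pays at least $2a_{k-1}-1$. Sending $a_0$ to $0$ and every other request to its own location costs
$1$. The robustness is therefore at least $2a_{k-1}-1=1+2\sum_{j=1}^{k-1}\lambda^j$. Let
$\lambda\uparrow2/\eps$.
\end{proof}

\section{The deterministic algorithm}\label{sec:algorithm}

If a prediction repeats an earlier one, the algorithm overwrites it with any label not yet predicted.
This leaves $\OPT$ unchanged and has no effect on inputs with distinct labels. We may therefore
assume that $p_1,\dots,p_k$ are distinct.

The requests, the predicted servers and the used servers after step $t$ are
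\[
I_t=\{r_1,\dots,r_t\},\qquad P_t=\{p_1,\dots,p_t\},\qquad U_t=\{w_1,\dots,w_t\},
\]
where $I_t$ is a multiset. Let $T_t=\sum_{i\le t}d(r_i,w_i)$ be the cost paid, and let
$H_t=\sum_{i\le t}d(r_i,p_i)$ be the cost of the predictions. Define
\[
F_t=T_t+D(U_t,P_t),\qquad G_t=T_t+D(U_t,I_t),\qquad E_t=\max\{0,F_t-H_t\}.
\]
All these numbers are nonnegative and vanish at $t=0$. By~\eqref{eq:D} we have
$|F_t-G_t|\le D(P_t,I_t)\le H_t$, and therefore
\begin{equation}\label{eq:sandwich}
E_t\le G_t\le E_t+2H_t.
\end{equation}

\paragraph{The algorithm.}
At step $t$, and for each free server $w$, the algorithm $\Alg_\eps$ computes the values that $F_t$
and $G_t$ would take if it selected $w$:
\begin{align*}
f_t(w)&=T_{t-1}+d(r_t,w)+D(U_{t-1}+w,P_t),\\
g_t(w)&=T_{t-1}+d(r_t,w)+D(U_{t-1}+w,I_t).
\end{align*}
It then applies the following rule, breaking ties by label.
\begin{enumerate}
\item[(W)] If $\min_w g_t(w)\le\eps H_t$, select a minimiser of $g_t$ (a \emph{work function step}).
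\item[(P)] Otherwise, select a minimiser of $f_t$ (a \emph{prediction step}).
\end{enumerate}
The rule uses only the input seen so far, and solves at most $2k$ assignment problems per step.

\begin{lemma}[one step]\label{lem:step}
At every step $t$, with minima taken over the free servers,
\[
\min_w f_t(w)\le F_{t-1}+d(r_t,p_t),
\qquad
\min_w g_t(w)\le G_{t-1}+2\OPT.
\]
\end{lemma}

\begin{proof}
Write $U=U_{t-1}$. Lemma~\ref{lem:shortcut} with $B=P_t$, followed by~\eqref{eq:D}, gives a free
server $w$ with
\[
d(r_t,w)+D(U+w,P_t)\le D(U+r_t,P_t)\le D(U,P_{t-1})+d(r_t,p_t).
\]
Next let $B$ be the set of servers that an optimal matching of the whole input assigns to
$r_1,\dots,r_t$, so that $D(B,I_t)\le\OPT$. For the free server $w$ that Lemma~\ref{lem:shortcut}
provides for this $B$,
\begin{align*}
d(r_t,w)+D(U+w,I_t)
&\le d(r_t,w)+D(U+w,B)+\OPT\\
&\le D(U+r_t,B)+\OPT\\
&\le D(U+r_t,I_t)+2\OPT
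\;\le\;D(U,I_{t-1})+2\OPT.
\end{align*}
The second inequality is the lemma, and the others follow from~\eqref{eq:D}. Add $T_{t-1}$ to both
displays.
\end{proof}

Since $H_t=H_{t-1}+d(r_t,p_t)$, Lemma~\ref{lem:step} and the selection rule give
\begin{align}
&G_t\le\eps H_t\quad\text{and}\quad G_t\le G_{t-1}+2\OPT
&&\text{at a step of type (W)},\label{eq:W}\\
&E_t\le E_{t-1}\quad\text{and}\quad \eps H_t<G_{t-1}+2\OPT
&&\text{at a step of type (P)}.\label{eq:P}
\end{align}

\begin{theorem}[distinct predictions and consistency]\label{thm:consistency}
For every $\eps>0$, we have $\cost(\Alg_\eps)\le(1+\eps)H_k$.
\end{theorem}

\begin{proof}
We show by induction that $E_t\le\eps H_t$. At a step of type (W), $E_t\le G_t\le\eps H_t$
by~\eqref{eq:sandwich} and~\eqref{eq:W}. At a step of type (P),
$E_t\le E_{t-1}\le\eps H_{t-1}\le\eps H_t$ by~\eqref{eq:P}. Hence
$T_k\le F_k\le H_k+E_k\le(1+\eps)H_k$.
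\end{proof}

Perfect predictions are distinct and have $H_k=\OPT$, so this proves Theorem~\ref{thm:upper}(a).

\begin{theorem}[robustness in arbitrary metrics]\label{thm:robustness}
Let $\eps>0$ and $q=\max\{2,2/\eps\}$. On all inputs,
\[
\cost(\Alg_\eps)\le\Bigl(1+2\sum_{j=1}^{k-1}q^j\Bigr)\OPT.
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:sandwich}, \eqref{eq:W} and~\eqref{eq:P},
\[
E_t+G_t\le
\begin{cases}
2G_t\le2(G_{t-1}+2\OPT)&\text{at a step of type (W)},\\[2pt]
2E_t+2H_t\le2E_{t-1}+\frac2\eps(G_{t-1}+2\OPT)&\text{at a step of type (P)}.
\end{cases}
\]
In both cases,
\begin{equation}\label{eq:recurrence}
E_t+G_t\le q\,(E_{t-1}+G_{t-1}+2\OPT).
\end{equation}
Starting from $E_0+G_0=0$, we obtain $G_{k-1}\le2(q+q^2+\dots+q^{k-1})\OPT$.

At step $k$ only one server is free, so it minimises $g_k$ whichever rule applies.
Lemma~\ref{lem:step} gives $G_k\le G_{k-1}+2\OPT$. Since $U_k=S$, we also have $G_k=T_k+\OPT$. Thus
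\begin{equation}\label{eq:last}
\cost(\Alg_\eps)=T_k\le\OPT+G_{k-1},
\end{equation}
and the bound follows.
\end{proof}

For $\eps\le1$ we have $q=2/\eps$, and the factor in Theorem~\ref{thm:robustness} is $L_k(\eps)$.
This proves Theorem~\ref{thm:upper}(b), and with it Corollary~\ref{cor:exact}.

\begin{remark}[two servers]\label{rem:two}
For $k=2$ the same algorithm is optimal on the larger range $0<\eps\le2$, which recovers the
two-server value in~\cite{Ali26}. If the first step has type (W), then $G_1\le2\OPT\le(4/\eps)\OPT$.
If it has type (P), then $E_1=0$ and $G_1\le2H_1\le(4/\eps)\OPT$. By~\eqref{eq:last}, the robustness
is at most $1+4/\eps=L_2(\eps)$.
\end{remark}

\section{Discussion and open problems}\label{sec:discussion}

\paragraph{Summary of bounds.}
For consistency factors in $(1,2]$, the optimal deterministic robustness is $L_k(\eps)$ for every
$k$, and the real line is already a worst-case metric. The condition $\eps\le1$ is used only to
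absorb the factors $2$ that precede~\eqref{eq:recurrence} into $2/\eps$. Some restriction is
necessary in general metrics: for $\eps>2$ we have $L_k(\eps)<2k-1$, while $R_k(1+\eps)\ge2k-1$
because constant predictions carry no information~\cite{KP93,KMV94}.

\paragraph{Open problems.}
\begin{itemize}
\item \emph{Larger slack.} For $k\ge3$ and $1<\eps\le2$, our bounds place both optimal values between
$L_k(\eps)$ and $2^{k+1}-3$. Does either of them equal $L_k(\eps)$ on this range?
\item \emph{Randomisation.} For fixed $k$, the optimal randomised robustness on the line has order
$\eps^{-(k-1)}$~\cite{Ali26}. Can a randomised choice between the rules (W) and (P) attain the best
leading coefficient?
\end{itemize}

\end{document}
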